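\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.18in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\A}{\mathbb A}
\newcommand{\W}{\mathcal W}
\newcommand{\Lpsi}{\mathcal L_\psi}
\newcommand{\Ggeom}{G_{\mathrm{geom}}}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\sV}{\mathsf V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
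\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}

\title[Kloosterman families over arbitrary varieties]{Monodromy of Kloosterman Families over Arbitrary Varieties: Radon Transforms, Independence, and a Universal Sato--Tate Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11T23, 14F20; Secondary 11L05, 14G15}
\keywords{Kloosterman sums, trace functions, geometric monodromy, Fourier transform, Radon transform, perverse sheaves, equidistribution}

\begin{document}

\begin{abstract}
Let $X\subset\A^n$, $n\ge2$, be a geometrically irreducible variety over a finite field that is not a product. Consider the sums of $\psi(a_1/u_1+\cdots+a_n/u_n)$ over the translates of $X$. We prove that the identity component of their geometric monodromy group is a full special linear group in every odd characteristic, and a full symplectic or orthogonal group in characteristic two. Nothing is assumed about the dimension, the degree or the singularities of $X$, and there are no exceptional cases. The theorem extends to sums weighted by an arbitrary irreducible trace function, however wildly ramified. Thus the Fourier transform of any trace function that does not separate its variables has maximal monodromy in general fractional linear coordinates. In odd characteristic the families attached to different trace functions are independent, and they satisfy a joint Sato--Tate law. The proof expresses a tensor product of two such families as a Radon transform on a power of $\Sym^2\mathbb P^1$.
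\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime $p$ and a nontrivial additive character $\psi$ of $\Fp$, and write $\psi_q=\psi\circ\Tr_{\Fq/\Fp}$. Let $X\subset\A^n$ be a closed subvariety over a finite field of characteristic $p$, and let $\Fq$ be a finite extension of that field. For $a\in(\Fq^\times)^n$ and $c\in\Fq^n$ put
\begin{equation}\label{eq:SigmaX}
\Sigma_X(a,c)=\sum_{\substack{x\in X(\Fq)\\ x_i\ne c_i}}\psi_q\Big(\frac{a_1}{x_1-c_1}+\cdots+\frac{a_n}{x_n-c_n}\Big).
\end{equation}
This is the sum of the Kloosterman phase $\sum_ia_i/u_i$ under the constraint $u\in X-c$. A line in the plane gives the classical Kloosterman sums. A hyperplane gives the linearly constrained families of Ebadi \cite{Ebadi,EbadiMoments}, who showed that their connected monodromy group is special linear when $p$ is odd.

By Deligne's equidistribution theorem, the statistics of a family of exponential sums are governed by its monodromy group. This group is usually determined one family at a time. The answer tends to have exceptions in small rank and in small characteristic, and finite groups are especially hard to exclude \cite{Katz-Gauss,Katz-ESDE,KatzTiep}. We determine the identity component for the family \eqref{eq:SigmaX} for every $X$ and every $p$, and then for the same family with an arbitrary trace function in place of $X$.

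Let $T=\Gm\times\A^1$, so that $(a,c)$ is a point of $T^n$. We say that $X$ is a \emph{product} if $X=X'\times X''$ over $\Fpbar$ for some partition of the coordinates into two nonempty sets. In that case $\Sigma_X$ factors.

\begin{mainthm}\label{thmA}
Let $n\ge2$, and let $X\subset\A^n$ be geometrically irreducible, of dimension $d$, and not a product. There is a lisse sheaf $\W_X$ on a dense open subset $\mathcal U\subset T^n$, pure of weight $d$ and of rank $N\ge2$, such that
\[
\Sigma_X(a,c)=(-1)^d\Tr(\Frob_{(a,c)}\mid\W_X)+O_X\big(q^{(d-1)/2}\big)\qquad\big((a,c)\in\mathcal U(\Fq)\big).
\]
The identity component of its geometric monodromy group is
\[
\Ggeom(\W_X)^0=\begin{cases}\SL_N&\text{if $p$ is odd},\\ \Sp_N&\text{if $p=2$ and $d$ is odd},\\ \SO_N&\text{if $p=2$ and $d$ is even}.\end{cases}
\]
\end{mainthm}

For the general statement write $P=\mathbb P^1$. Let $K$ be a perverse $\Qlb$-sheaf on $P^n$ over a finite field, geometrically simple and pure of weight $0$, with trace function $t_K$. We call $K$ \emph{prime} if
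\begin{itemize}
\item $n\ge2$, and $K$ is not geometrically an external product $K'\boxtimes K''$ for any partition of the coordinates into two nonempty sets; or
\item $n=1$, and $K$ is geometrically neither constant nor supported at a point.
\end{itemize}
Geometrically, every $K$ is an external product of prime sheaves, constant sheaves and sheaves supported at points, so the prime case is the only one to consider. With the convention $1/(\infty-c_i)=0$, put
\begin{equation}\label{eq:SK}
S_K(a,c)=\sum_{\substack{x\in P^n(\Fq)\\ x_i\ne c_i}}t_K(x)\,\psi_q\Big(\frac{a_1}{x_1-c_1}+\cdots+\frac{a_n}{x_n-c_n}\Big).
\end{equation}
For fixed $c$ this is the Fourier transform of $t_K$ in the coordinates $1/(x_i-c_i)$. On a dense open subset of $T^n$ it is the trace function of a lisse sheaf $\W_K$, pure of weight $0$.

\begin{mainthm}\label{thmB}
Let $n\ge1$, let $K$ be prime, and let $N$ be the rank of $\W_K$.
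\begin{enumerate}[(i)]
\item $\W_K$ is geometrically irreducible and $N\ge2$. Its local monodromy along each divisor $a_i=0$ is unipotent and nontrivial.
\item If $p$ is odd, then $\Ggeom(\W_K)^0=\SL_N$.
\item If $p=2$, then $\Ggeom(\W_K)^0$ is $\Sp_N$ or $\SO_N$ when $K$ is geometrically isomorphic to its Verdier dual, and is $\SL_N$ otherwise.
\end{enumerate}
\end{mainthm}

It is essential that the poles $c_i$ move. Every irreducible local system on a dense open subset of $\A^n$ is a Fourier transform, so a special choice of poles can give any monodromy group that occurs at all.

\begin{mainthm}\label{thmC}
Let $p$ be odd, let $K_1,\dots,K_r$ be prime sheaves on $P^n$, no two of them geometrically isomorphic, and let $N_j$ be the rank of $\W_{K_j}$.
\begin{enumerate}[(i)]
\item $\Ggeom(\W_{K_1}\oplus\cdots\oplus\W_{K_r})^0=\SL_{N_1}\times\cdots\times\SL_{N_r}$.
\item There is a dense open set of values of $(c_1,a_2,c_2,\dots,a_n,c_n)$ such that, for each of its $\Fpbar$-points, the one-parameter family in which only $a_1$ varies has the same connected monodromy group.
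\end{enumerate}
\end{mainthm}

The equidistribution theorem that follows allows the sheaves and the characteristic to vary. Complexity is meant in the sense of \cite{QST}. We write $\Theta_K(a,c)$ for the conjugacy class in $\mathrm U(N)$ whose eigenvalues are those of $\Frob_{(a,c)}$ on $\W_K$.

\begin{mainthm}\label{thmD}
Fix $n,r$ and $N_1,\dots,N_r$. Let $q\to\infty$ through any sequence of odd prime powers. For each $q$ let $K_1,\dots,K_r$ be sheaves over $\Fq$ as in Theorem~\ref{thmC}, with these values of $N_j$ and with complexity bounded independently of $q$. Then the tuples $(\Theta_{K_j}(a,c))_j$ become equidistributed in the space of conjugacy classes of $\prod_j\mathrm{PU}(N_j)$. In particular, for $(a,c)$ uniform in $T^n(\Fq)$, the vector
\[
\big(|S_{K_1}(a,c)|,\dots,|S_{K_r}(a,c)|\big)
\]
converges in law to $(|\Tr g_1|,\dots,|\Tr g_r|)$, where the $g_j\in\mathrm{SU}(N_j)$ are independent and Haar distributed.
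\end{mainthm}

This applies to the normalized sums $q^{-d/2}\Sigma_X$, either over the extensions of one finite field or for the reductions of a variety over $\mathbb Z$ (Remark~\ref{rem:varieties}). We do not determine the finite group of components of $\Ggeom(\W_K)$, and this is why Theorem~\ref{thmD} is stated modulo scalars. For hyperplanes that group is computed in \cite{Ebadi}.

\subsection*{On the proofs}
Sum over all the variables except $x_1$. The result is a sheaf on the $x_1$-line that does not involve $c_1$, and so it is unramified at $x_1=c_1$ for general $c_1$. By Laumon's theory its Fourier transform has nontrivial unipotent monodromy at $a_1=0$. This excludes finite groups, whatever the ramification of $K$.

The main task is to decompose $\W_K\otimes\W_{K'}$. In the product of two sums \eqref{eq:SK}, each pair of variables $(x,y)=(x_i,y_i)$ enters the phase through
\[
s=\frac1{x-c}+\frac1{y-c}.
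\]
This equation is linear in $x+y$ and $xy$, so it defines a line in $\Sym^2P=\mathbb P^2$. For odd $p$ the map that sends $(c,s)$ to this line has degree two, and it is branched along the conic of lines tangent to the diagonal. Hence $\W_K\otimes\W_{K'}$ is obtained from $K\boxtimes K'$ in four steps: a direct image to $(\mathbb P^2)^n$, a Radon transform, an inverse image along a covering of degree $2^n$, and a Fourier transform.

The first step produces one simple summand if $K\not\cong K'$ and two if $K\cong K'$; this uses that $K$ is prime. The second and fourth steps preserve simplicity up to terms that do not contribute. A simple sheaf can split in the third step only if it is isomorphic to one of its quadratic twists. The inverse image in $P\times P$ of a tangent line is a nodal curve, and we use this to show that the monodromy around the conic of tangents is unipotent. It is therefore changed by the twist, and no splitting occurs.

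In characteristic two the map of degree two is inseparable. There we compute the fourth moment directly.

\subsection*{Logical structure}
Theorem~\ref{thmB}(i) is Proposition~\ref{prop:boundary}. Theorems~\ref{thmB}(ii) and~\ref{thmC} combine it with the decomposition of tensor products in Theorem~\ref{thm:tensor}, and Theorem~\ref{thmB}(iii) combines it with Proposition~\ref{prop:char2}. Theorem~\ref{thmA} follows from the case of an intersection complex, and Theorem~\ref{thmD} follows from Theorem~\ref{thmC}(i). The main external inputs are the facts (P1)--(P4) below, Laumon's local Fourier transform, Deligne's theory of weights and, for the uniformity in Theorem~\ref{thmD}, the bounds of \cite{QST}. The only group theory needed is Clifford's theorem and Lemma~\ref{lem:group}.

\subsection*{Relation to other work}
The starting point of this paper is Ebadi's article \cite{Ebadi}, which proves Theorem~\ref{thmA} for hyperplanes and odd $p$. The companion preprint \cite{EbadiMoments} includes $p=2$. The use of unipotent monodromy along the coordinate divisors comes from \cite{Ebadi}, and the normal subgroup argument in Theorem~\ref{thmC}(ii) is a standard one that is applied to rays in \cite{EbadiRays}. In \cite{Ebadi,EbadiMoments} the fourth moment is computed from a factorization of the sum that is special to hyperplanes. The Radon transform takes the place of that computation here.

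The passage from tensor squares to the monodromy group is Larsen's alternative, as developed by Katz \cite{Katz-Larsen}. The closest earlier results for arbitrary sheaves are in Katz's book \cite{Katz-MMP}. There the phase runs over a space of functions that separates any four points, such as the polynomials of degree at most three, and finite groups have to be excluded by further arguments. Forey, Fres\'an and Kowalski \cite{FFK} compute fourth moments for sheaves supported on Sidon subvarieties of commutative groups. Neither condition holds for \eqref{eq:SK} in general, since the phase has $2n$ parameters and $K$ may have full support. For subvarieties of abelian varieties, large monodromy is known under assumptions of smoothness and positivity \cite{LawrenceSawin,JKLM}. The theory of the $\ell$-adic Radon transform is due to Brylinski \cite{Brylinski}.

\subsection*{Organization}
Section~\ref{sec:prelim} contains the preliminaries. Section~\ref{sec:family} constructs $\W_K$ and finds its boundary monodromy. Tensor products are decomposed in Section~\ref{sec:tensor} for odd $p$, and Section~\ref{sec:two} treats $p=2$. The main theorems are deduced in Section~\ref{sec:monodromy}, and Section~\ref{sec:examples} gives examples.

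\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Conventions}
We fix a prime $\ell\ne p$ and an isomorphism $\Qlb\cong\mathbb C$, and weights refer to this isomorphism. Put $k=\Fpbar$ and $[n]=\{1,\dots,n\}$. Except where traces or weights are mentioned, varieties and sheaves are taken over $k$ and Tate twists are omitted. The Artin--Schreier sheaf of a function $f$ is $\Lpsi(f)$, and $D$ denotes Verdier duality. The \emph{constituents} of a complex are the Jordan--H\"older factors of its perverse cohomology sheaves.

Let $\Pi$ be the absolute Galois group of the function field of $T^n$ over $k$. For a perverse sheaf $E$ on $T^n$, let $\sV(E)$ be the representation of $\Pi$ on the geometric generic stalk of $\mathcal H^{-2n}(E)$. The functor $\sV$ is exact, and it sends a simple sheaf to an irreducible representation or to zero. The geometric monodromy group is the Zariski closure of the image of $\Pi$.

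We shall define several functors on one factor of a product, relative to an arbitrary base $Y$. A subscript $i$ means that the functor is applied in the $i$-th factor, and a subscript $I\subset[n]$ that it is applied in all the factors indexed by $I$. Each of these functors is a composite of inverse images, tensor products and direct images with compact support. So they commute with base change in $Y$, and functors applied in different factors commute with each other.

\subsection{Perverse sheaves}
Let $Z$ be a smooth connected variety of dimension $e$. A perverse sheaf on $Z\times Y$ is \emph{constant along $Z$} if it has the form $\Qlb[e]\boxtimes E'$. We use the following facts.
\begin{itemize}
\item[(P1)] The external product is exact in each argument, and the external product of two simple perverse sheaves is simple. The restriction of a simple perverse sheaf to an open set is simple or zero. Finite direct images are exact and commute with intermediate extension \cite[\S\S4.1--4.3]{BBD}.
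\item[(P2)] Subquotients of a sheaf that is constant along $Z$ are constant along $Z$. For $E$ perverse on $Z\times Y$, the largest subobject of $E$ that is constant along $Z$ is $\Qlb[e]\boxtimes\pH^{-e}(R\pr_{Y*}E)$ \cite[4.2.5 and 4.2.6]{BBD}.
\item[(P3)] The Fourier transform $\FT(E)=R\pr_!(E(u)\otimes\Lpsi(au))[1]$ is an equivalence from perverse sheaves on $\A^1_u\times Y$ to perverse sheaves on $\A^1_a\times Y$. It is unchanged if $R\pr_!$ is replaced by $R\pr_*$. It raises weights by $1$, and it commutes with $D$ up to replacing $\psi$ by $\psi^{-1}$ \cite[\S\S1.2--1.3]{Laumon}.
\item[(P4)] Let $Q=\mathbb P^2$, let $Q^\vee$ be the dual plane, and let $p_1,p_2$ be the projections of the incidence variety to $Q$ and $Q^\vee$. The Radon transform $\Rad=Rp_{2*}p_1^*[1]$ takes complexes on $Q\times Y$ to complexes on $Q^\vee\times Y$. If $E$ is simple and perverse, then at most one constituent of $\Rad E$, counted with multiplicity, fails to be constant along $Q^\vee$, and it occurs in $\pH^0$. There is no such constituent if $E$ is constant along $Q$. See \cite{Brylinski} and \cite[Ch.~IV]{KW}.
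\end{itemize}

\subsection{Prime sheaves}
If $K$ is prime, then it is not constant along any factor of $P^n$, and each coordinate $x_i$ is nonconstant on $\supp K$. For $J\subset[n]$ let $\sigma_J$ be the automorphism of $P^n\times P^n$ that exchanges $x_i$ and $y_i$ for $i\in J$.

\begin{lemma}\label{lem:swap}
Let $K$ and $K'$ be prime, and suppose that $\sigma_J^*(K\boxtimes K')\cong K\boxtimes K'$. Then either $J=\varnothing$, or $J=[n]$ and $K\cong K'$.
\end{lemma}

\begin{proof}
Choose a closed point $y$ with $K'_y\ne0$, and restrict both sides to $P^n\times\{y\}$. The right side becomes a nonzero direct sum of shifts of $K$. The left side becomes the external product of a complex on $P^J$ and a complex on $P^{[n]\smallsetminus J}$. By (P1) all its constituents are external products, which is impossible if $J\ne\varnothing,[n]$. If $J=[n]$, the left side is a sum of shifts of $K'$, so $K\cong K'$.
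\end{proof}

\subsection{A criterion for large monodromy}
The following is a form of Larsen's alternative \cite{Katz-Larsen}.

\begin{lemma}\label{lem:group}
Let $V,V_1,\dots,V_r$ be finite-dimensional vector spaces over $\Qlb$.
\begin{enumerate}[(i)]
\item Let $G\subset\prod_j\GL(V_j)$ be a closed subgroup such that the $G$-modules $\mathfrak{sl}(V_j)$ are irreducible and pairwise nonisomorphic. Let $H$ be a closed normal subgroup containing an element $g$ that acts on every $V_j$ as a nontrivial unipotent. Then $H\supset\prod_j\SL(V_j)$.
\item Let $G\subset\GL(V)$ be a closed irreducible subgroup containing a nontrivial unipotent element. If $\dim V=2$, or if $\dim\End_G(V\otimes V)\le2$, then $G\supset\SL(V)$.
\item Let $G$ be as in \textup{(ii)}. If $G$ preserves a nonzero bilinear form and $\dim\End_G(V\otimes V)\le3$, then $G^0$ is $\Sp(V)$ or $\SO(V)$, according as the form is alternating or symmetric.
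\end{enumerate}
\end{lemma}

\begin{proof}
(i) The intersection of $\operatorname{Lie}H$ with $\bigoplus_j\mathfrak{sl}(V_j)$ is a $G$-submodule, so it is the sum of some of the $\mathfrak{sl}(V_j)$. It contains $\log g$, all of whose components are nonzero. Hence it is the whole sum.

(ii) The group $G$ is reductive, and $G^0$ is not a torus. This settles the case $\dim V=2$. In general $\dim\End_G(\End V)=\dim\End_G(V\otimes V)$. If this number is at most $2$, then $\mathfrak{sl}(V)$ is irreducible and (i) applies.

(iii) By Schur's lemma the form is nondegenerate, and it is symmetric or alternating. By (ii) we may assume $\dim V\ge3$. Let $\mathfrak h$ be the Lie algebra of the isometry group. Then $V\otimes V$ is the sum of $\mathfrak h$, a line and a third nonzero $G$-module. So $\mathfrak h$ is irreducible, and it equals its nonzero submodule $\operatorname{Lie}G$.
\end{proof}

\subsection{Sums of traces}\label{sec:traces}
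In this subsection sheaves are defined over a finite field, and $\Fq$ runs over its extensions. Let $E$ be a perverse sheaf of weights $\le0$, and choose a stratification adapted to it. The support conditions give $t_E\ll q^{-e/2}$ on a stratum of dimension $e$, so $\sum_x|t_E(x)|^2\ll1$.

Suppose now that $E$ and $E'$ are geometrically simple and pure of weight $0$. On every stratum of $\supp E$ other than the open one, the bound improves to $t_E\ll q^{-(e+1)/2}$. Deligne's theorem \cite[3.3.1]{Deligne}, applied on the open stratum, then gives the usual orthogonality relations (see \cite[Ch.~1]{Katz-MMP}):
\begin{equation}\label{eq:orth}
\sum_x|t_E|^2=1+o(1),\qquad\sum_xt_E\overline{t_{E'}}=o(1)\ \text{ if }E\not\cong E',\qquad\sum_xt_E^2=o(1)\ \text{ if }E\not\cong DE.
\end{equation}
Here the isomorphisms are geometric.

Finally, let $\W$ be a lisse sheaf, pure of weight $0$, on a dense open subset $\mathcal U\subset T^n$, with generic stalk $V$ and geometric monodromy group $G$. Then
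\begin{equation}\label{eq:M4}
\dim\End_G(V\otimes V)=\limsup_{q\to\infty}\ q^{-2n}\sum_{z\in\mathcal U(\Fq)}|\Tr(\Frob_z\mid\W)|^4 .
\end{equation}
Indeed, up to $o(1)$ the average is the trace of a power of Frobenius on $\End_G(V\otimes V)$, where its eigenvalues have absolute value $1$; see \cite{Katz-Larsen}.

\section{The family and its boundary monodromy}\label{sec:family}

For a complex $E$ on $P\times Y$ define a complex on $T\times Y$ by
\[
\Phi E=R\pr_!\Big(E(x)\otimes\Lpsi\big(\tfrac a{x-c}\big)\Big)[2],
\]
where $\pr$ is the projection from $\{(a,c,x)\in T\times P:x\ne c\}\times Y$. The coordinate $u=1/(x-c)$ identifies the open subset $\{x\ne c\}$ of $\A^1_c\times P$ with $\A^1_c\times\A^1_u$. So $\Phi E$ is obtained by restricting $\Qlb[1]\boxtimes E$ to this subset, taking the Fourier transform in $u$, and restricting to $a\ne0$. By (P1) and (P3), $\Phi$ is exact on perverse sheaves, raises weights by $2$, and sends a simple sheaf to a simple sheaf or to zero.

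For $K$ as in the introduction, we define $\W_K$ by $\Phi_{[n]}K=\W_K[2n]$ on a dense open subset of $T^n$ where this complex is lisse. The sheaf $\W_K$ is pure of weight $0$, and its trace function is $S_K$ by the trace formula. Put $V_K=\sV(\Phi_{[n]}K)$.

\begin{lemma}[One variable]\label{lem:one}
Let $F$ be a simple perverse sheaf on $P$ over an algebraically closed field $\Omega$ of characteristic $p$, and let $c\in\Omega$ be a point near which $F$ is lisse or zero. Let $F_c$ be its inverse image under $u\mapsto c+1/u$, and let $M$ be the generic stalk of $\FT(F_c)$.
\begin{enumerate}[(i)]
\item If $F$ is not constant, then $M\ne0$.
\item If $F$ is neither constant nor supported at a point, then the inertia group $I_0$ at $a=0$ acts on $M$ unipotently and nontrivially.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is supported at a point, then $\FT(F_c)=\Lpsi(au_0)[1]$ for some $u_0$. In the situation of (ii), $F_c=\mathcal F[1]$ for a nonconstant irreducible middle extension sheaf $\mathcal F$ that is unramified at $u=\infty$. Such a sheaf is not of the form $\Lpsi(bu)$. Hence the simple perverse sheaf $\FT(F_c)$ is not supported at a point. It is therefore a middle extension, and its space of vanishing cycles at $0$ is $M/M^{I_0}$.

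By \cite[(2.3.2.1) and (2.4.2.3)]{Laumon}, this space is the local Fourier transform $\mathcal F^{(\infty,0')}$ of the local monodromy of $\mathcal F$ at $\infty$. That transform sends a trivial representation of inertia to a trivial representation of the same dimension \cite[Lemma~11]{Katz-Bourbaki}. So $M/M^{I_0}$ is nonzero, and $I_0$ acts trivially on it.
\end{proof}

\begin{lemma}\label{lem:support}
Let $E$ be a simple perverse sheaf on $P\times Y$ that is not constant along $P$. Let $Z\subset Y$ be the image of its support, and let $\Omega$ be an algebraic closure of $k(Z)$. Then $E_\Omega=E|_{P_\Omega}[-\dim Z]$ is a nonzero semisimple perverse sheaf without constant summands, and $\Phi E$ is simple with support $T\times Z$.
\end{lemma}

\begin{proof}
If $\supp E$ is generically finite over $Z$, then $E_\Omega$ is a nonzero sum of sheaves supported at points. Otherwise $\supp E=P\times Z$. In that case $E_\Omega$ is the middle extension attached to the restriction of an irreducible Galois representation to a normal subgroup, so it is semisimple by Clifford's theorem.

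A constant summand would give $H^{-1}(P_\Omega,E_\Omega)\ne0$. This group is the stalk of $\pH^{-1}(R\pr_{Y*}E)$ at the geometric generic point of $Z$. By (P2) the simple sheaf $E$ would then be constant along $P$.

The support of $\Phi E$ lies in $T\times Z$. By Lemma~\ref{lem:one}(i), applied with $c$ transcendental over $\Omega$, it contains the generic point of $T\times Z$.
\end{proof}

We now fix the elements of $\Pi$ that describe the boundary. Inside an algebraic closure of $k(T^n)$, let $\Omega$ be the algebraic closure of $k(a_2,c_2,\dots,a_n,c_n)$ and $\Omega'$ that of $\Omega(c_1)$. The absolute Galois group $\Pi_1$ of $\Omega'(a_1)$ is a closed normal subgroup of $\Pi$. Let $\gamma_1\in\Pi_1$ be an element of an inertia group at $a_1=0$ that generates its tame quotient topologically. Define $\gamma_2,\dots,\gamma_n$ by permuting the indices.

\begin{proposition}\label{prop:boundary}
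Let $K$ be prime, and let $I=\{2,\dots,n\}$.
\begin{enumerate}[(i)]
\item The restriction of $\Phi_IK$ to $P_\Omega$ is a shift of a nonzero sheaf $\mathcal F_K$, which is a direct sum of nonconstant irreducible middle extensions.
\item $V_K$ is irreducible, and each $\gamma_i$ acts on it as a nontrivial unipotent.
\end{enumerate}
In particular Theorem~\ref{thmB}(i) holds.
\end{proposition}

\begin{proof}
We claim that, for every $J\subset[n]$, the sheaf $\Phi_JK$ is simple, has support $T^J\times\pr_{[n]\smallsetminus J}(\supp K)$, and is not constant along any of the remaining copies of $P$.

For $j\notin J$ let $f_j$ be the projection that forgets $x_j$. Since $\Phi_J$ is exact and commutes with $Rf_{j*}$, fact (P2) gives
\[
\pH^{-1}(Rf_{j*}\Phi_JK)=\Phi_J\big(\pH^{-1}(Rf_{j*}K)\big)=0 .
\]
So $\Phi_JK$ has no nonzero subobject that is constant along the $j$-th factor. The claim now follows from Lemma~\ref{lem:support} by induction on $|J|$.

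The case $J=[n]$ shows that $V_K$ is irreducible. Since $x_1$ is nonconstant on $\supp K$, the support of $\Phi_IK$ is all of $P\times T^I$, and Lemma~\ref{lem:support} gives (i). The sheaf $\mathcal F_K$ is defined over $\Omega$, so it is lisse at the transcendental point $c_1\in\Omega'$. Lemma~\ref{lem:one}(ii), applied over $\Omega'$, shows that inertia at $a_1=0$ acts on $V_K$ unipotently and nontrivially. A unipotent action is tame, so $\gamma_1$ acts nontrivially. The other indices are treated in the same way.
\end{proof}

\section{Tensor products in odd characteristic}\label{sec:tensor}

Throughout this section $p$ is odd, and $K$ and $K'$ are prime sheaves on $P^n$.

\subsection{The symmetric square of the line}
Let $\pi\colon P\times P\to Q=\mathbb P^2$ be the map $(x,y)\mapsto(xy:x+y:1)$. It is the quotient by the exchange of the two factors. Thus $\pi_{[n]}\colon P^n\times P^n\to Q^n$ is the quotient by the group of the $\sigma_J$.

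\begin{lemma}\label{lem:push}
The perverse sheaf $\pi_{[n]*}(K\boxtimes K')$ is simple if $K\not\cong K'$. It is the direct sum of two simple sheaves if $K\cong K'$.
\end{lemma}

\begin{proof}
The sheaf $E=K\boxtimes K'$ is simple. No coordinate is constant on $\supp K$, so $\supp E$ meets the open set $O$ on which $x_i\ne y_i$ for all $i$. By (P1), $\pi_{[n]*}E$ is the intermediate extension of its restriction to the image of $O$.

On $O$ the map $\pi_{[n]}$ is a Galois \'etale covering, and $\pi_{[n]}^*\pi_{[n]*}E=\bigoplus_J\sigma_J^*E$ is semisimple there. Averaging over the Galois group shows that $\pi_{[n]*}E$ is semisimple. By adjunction, the dimension of its endomorphism algebra is the number of $J$ with $\sigma_J^*E\cong E$. By Lemma~\ref{lem:swap} this number is $1$ if $K\not\cong K'$ and $2$ if $K\cong K'$.
\end{proof}

A point $(A:B:C)$ of $Q^\vee$ is a line in $Q$, and its inverse image under $\pi$ is the curve
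\[
Axy+B(x+y)+C=0 .
\]
Let $U\subset Q^\vee$ be the complement of the conic $B^2=AC$. The affine quadric $\widetilde U=\{B^2-AC=1\}\subset\A^3$ is an \'etale double covering of $U$. Let $\mathcal L$ be the corresponding local system of rank one and order two on $U$.

Clearing denominators in $1/(x-c)+1/(y-c)=s$ gives the curve with coefficients
\begin{equation}\label{eq:ABC}
A=s,\qquad B=-1-sc,\qquad C=c(sc+2).
\end{equation}
These satisfy $B^2-AC=1$. So \eqref{eq:ABC} defines a morphism $\A^2_{c,s}\to\widetilde U$. It is an isomorphism onto the complement of the line $\{A=0,\ B=1\}$, with inverse $s=A$ and $c=-(1+B)/A=C/(1-B)$. Let $\beta\colon\A^2_{c,s}\to Q^\vee$ be the resulting \'etale morphism.

For a complex $E$ on $Q^\vee\times Y$, let $\Psi E$ be the Fourier transform of $\beta^*E$ in the variable $s$, restricted to $T\times Y$. The functor $\Psi$ is exact on perverse sheaves. It kills sheaves that are constant along $Q^\vee$, because their Fourier transforms are supported on $a=0$.

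\begin{lemma}\label{lem:kernel}
For every complex $E$ on $P\times P\times Y$,
\[
\Psi\Rad\pi_*E\cong R\pr_!\Big(E(x,y)\otimes\Lpsi\big(\tfrac a{x-c}+\tfrac a{y-c}\big)\Big)[2],
\]
where $\pr$ is the projection to $T\times Y$ from the locus $x\ne c$, $y\ne c$. Consequently, for $I\subset[n]$, the complex $\Psi_I\Rad_I\pi_{I*}(K\boxtimes K')$ is the external product of $\Phi_IK$ and $\Phi_IK'$ relative to $T^I$, shifted by $[-2|I|]$.
\end{lemma}

\begin{proof}
By proper base change, $\beta^*\Rad\pi_*E[-1]$ is the direct image of $E$ along the family of curves in $P\times P$ with equation $s(x-c)(y-c)=(x-c)+(y-c)$. On such a curve $x=c$ holds if and only if $y=c$. So the family is the disjoint union of the section $(x,y)=(c,c)$ and the open part $\{u+v=s\}$, where $u=1/(x-c)$ and $v=1/(y-c)$ run over $\A^1$.

The contribution of the section is a complex pulled back from $\A^1_c\times Y$, and its Fourier transform in $s$ vanishes for $a\ne0$. The Fourier transform of the contribution of the open part is the displayed complex. The last assertion follows by iteration and the K\"unneth formula.
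\end{proof}

\subsection{Monodromy around the conic}
On the chart $A=1$ of $Q^\vee$ we use the coordinates $m=-B$ and $\Delta=B^2-C$. The curve attached to $(m,\Delta)$ is
\[
(x-m)(y-m)=\Delta,
\]
and $\mathcal L$ is the Kummer sheaf of $\sqrt\Delta$. By \emph{inertia along the conic}, over an algebraically closed field $\Omega$, we mean the inertia group at $\Delta=0$ of the $\Delta$-line over an algebraic closure of $\Omega(m)$.

\begin{lemma}\label{lem:node}
Let $\mathcal F$ and $\mathcal F'$ be constructible sheaves on $P_\Omega$. Then inertia along the conic acts unipotently on the cohomology of the generic stalk of $\Rad\pi_*(\mathcal F\boxtimes\mathcal F')$.
\end{lemma}

\begin{proof}
Since $m$ is transcendental over $\Omega$, both sheaves are lisse near $m$. After translating by $m$ we have the proper family of curves $xy=\Delta$ in $P\times P$, and sheaves $\mathcal F,\mathcal F'$ that are lisse near $0$. We examine the nearby cycles of $\mathcal F\boxtimes\mathcal F'$ on the special fibre $\{x=0\}\cup\{y=0\}$.

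Near a point with $x=0$ and $y\ne0$, the map $(y,\Delta)$ identifies the total space with an open subset of $P\times\A^1$. There $\mathcal F(x)$ is lisse, and $\mathcal F'(y)$ is pulled back from $P$. Every constructible sheaf is universally locally acyclic over a field \cite[Th.~finitude, 2.16]{SGA45}. So there are no vanishing cycles at such a point, and inertia acts trivially on the nearby cycles. The same holds with $x$ and $y$ exchanged.

At the node the sheaf is lisse, so the nearby cycles are those of a constant sheaf at an ordinary double point of a semistable family of curves. Inertia acts trivially on their cohomology \cite[Exp.~XV]{SGA7}.

Thus inertia acts trivially on every sheaf of nearby cycles. The spectral sequence of nearby cycles shows that it acts unipotently on the cohomology of the generic fibre.
\end{proof}

\subsection{Irreducibility}
For a simple summand $\mathcal G$ of $\pi_{[n]*}(K\boxtimes K')$ put
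\[
V(\mathcal G)=\sV\big(\Psi_{[n]}\,\pH^0(\Rad_{[n]}\mathcal G)\big).
\]
By Lemma~\ref{lem:kernel} with $I=[n]$,
\begin{equation}\label{eq:decomp}
V_K\otimes V_{K'}\cong\bigoplus_{\mathcal G}V(\mathcal G)
\end{equation}
as representations of $\Pi$. By Lemma~\ref{lem:push} the sum has one or two terms.

\begin{proposition}\label{prop:key}
If none of $\gamma_1,\dots,\gamma_n$ acts trivially on $V(\mathcal G)$, then $V(\mathcal G)$ is irreducible.
\end{proposition}

\begin{proof}
\emph{Step 1: a simple Radon transform.} Call a simple perverse sheaf on a product of projective planes \emph{degenerate} if it is constant along at least one factor. By (P2) and (P4), $\Rad_i$ takes a degenerate sheaf to a complex with only degenerate constituents. Applying (P4) in each factor in turn, we find that $\Rad_{[n]}\mathcal G$ has at most one nondegenerate constituent, and that it occurs in $\pH^0$. The exact functor $\Psi_{[n]}$ kills degenerate sheaves, and $V(\mathcal G)\ne0$. So there is exactly one nondegenerate constituent $\mathcal R$, and
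\[
V(\mathcal G)=\sV(\Psi_{[n]}\mathcal R).
\]
In particular $\mathcal R|_{U^n}$ is nonzero, hence simple.

\emph{Step 2: splitting gives a self-twist.} Let $\widetilde{\mathcal R}$ be the inverse image of $\mathcal R$ on the Galois \'etale covering $\widetilde U^n$ of $U^n$. It is semisimple, because its socle descends to $U^n$. If it is simple, then $V(\mathcal G)$ is irreducible by (P1) and (P3). Suppose that it is not simple. For $L\subset[n]$ let $\mathcal L_L$ be the tensor product of the sheaves $\mathcal L$ on the factors indexed by $L$. Then
\[
\End(\widetilde{\mathcal R})=\bigoplus_{L\subset[n]}\Hom\big(\mathcal R|_{U^n},\,\mathcal R|_{U^n}\otimes\mathcal L_L\big),
\]
so there is a nonempty $L$ with
\begin{equation}\label{eq:twist}
\mathcal R|_{U^n}\cong\mathcal R|_{U^n}\otimes\mathcal L_L .
\end{equation}
After renumbering we may assume that $1\in L$.

\emph{Step 3: reduction to one variable.} Let $I=\{2,\dots,n\}$, and let $\Omega$ be the field of Proposition~\ref{prop:boundary}. Let $\mathcal R_1$ be the restriction of $\Psi_I\mathcal R$ to $Q^\vee_\Omega$, shifted so as to be perverse. The functor $\Psi_I$ begins with an inverse image that trivializes $\mathcal L$ on the factors indexed by $I$, and it commutes with twisting on the first factor. So \eqref{eq:twist} gives
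\begin{equation}\label{eq:twist1}
\mathcal R_1|_{U_\Omega}\cong\mathcal R_1|_{U_\Omega}\otimes\mathcal L .
\end{equation}
On the other hand, $\mathcal R$ is a subquotient of $\pH^0(\Rad_{[n]}\pi_{[n]*}(K\boxtimes K'))$. By Lemma~\ref{lem:kernel}, the restriction of $\Psi_I\Rad_{[n]}\pi_{[n]*}(K\boxtimes K')$ to $Q^\vee_\Omega$ is a shift of
\[
\Rad\pi_*(\mathcal F_K\boxtimes\mathcal F_{K'}).
\]
Both $\Psi_I$ and the shifted restriction to a geometric generic fibre are exact. Hence $\mathcal R_1$ is a subquotient of a perverse cohomology sheaf of this complex.

\emph{Step 4: the contradiction.} Let $M$ be the stalk of $\mathcal R_1$ at the geometric generic point of $Q^\vee_\Omega$. By Lemma~\ref{lem:node}, inertia along the conic acts unipotently on $M$. It contains an element that acts on $\mathcal L$ by $-1$. By \eqref{eq:twist1}, every eigenvalue of this element on $M$ is equal both to $1$ and to $-1$. Therefore $M=0$.

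So the support of $\mathcal R_1$ has dimension at most one. The same is true of $\beta^*\mathcal R_1$, because $\beta$ is \'etale. Its restriction to the line $c=c_1$ over $\Omega'$ thus has finite support. The Fourier transform of this restriction is a sum of sheaves $\Lpsi(a_1s_0)$, up to shift, and these are unramified at $a_1=0$. Its generic stalk is $V(\mathcal G)$ as a representation of $\Pi_1$. Hence $\gamma_1$ acts trivially on $V(\mathcal G)$, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{thm:tensor}
Let $p$ be odd and let $K,K'$ be prime.
\begin{enumerate}[(i)]
\item If $K\not\cong K'$, then $V_K\otimes V_{K'}$ is irreducible.
\item $\dim\End_\Pi(V_K\otimes V_K)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The sum \eqref{eq:decomp} has a single term. Each $\gamma_i$ acts nontrivially on it by Proposition~\ref{prop:boundary}, so Proposition~\ref{prop:key} applies.

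(ii) Put $V=V_K$ and $N=\dim V$, and let $G\subset\GL(V)$ be the monodromy group. If $N=2$, then $G\supset\SL_2$ by Lemma~\ref{lem:group}(ii), and the assertion follows. Let $N\ge3$, and write \eqref{eq:decomp} as $V\otimes V=V_+\oplus V_-$.

Let $H_i$ be the smallest closed normal subgroup of $G$ that contains the image of $\gamma_i$. It is nontrivial, and it has no nontrivial characters because it is generated by unipotent elements. By Clifford's theorem, $V$ is a sum of $G$-conjugate irreducible $H_i$-modules. They have dimension at least $2$, so there are at most $N/2$ of them, and
\[
\dim(V\otimes V)^{H_i}=\dim\Hom_{H_i}(V^\vee,V)\le N^2/4 .
\]
If $\gamma_i$ acts trivially on $V_\pm$, then so does $H_i$. By Proposition~\ref{prop:key}, each of $V_+$ and $V_-$ is therefore irreducible or of dimension at most $N^2/4$.

An irreducible submodule of $V\otimes V$ embeds in $\Sym^2V$ or in $\bigwedge^2V$. So in either case $\dim V_\pm\le N(N+1)/2$. Since $N^2/4+N(N+1)/2<N^2$ for $N\ge3$, neither summand has dimension at most $N^2/4$, and both are irreducible. Thus $V\otimes V$ has length two. Its constituents $\Sym^2V$ and $\bigwedge^2V$ have different dimensions, which proves (ii).
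\end{proof}

\section{The fourth moment in characteristic two}\label{sec:two}

In this section $p=2$, the sheaf $K$ is prime, and $\Fq$ runs over the extensions of its field of definition with $q\ge4$. For $c\in\Fq$ put $u_c(x)=1/(x-c)$, and put $u_\infty(x)=x$. For $z=(z_1,\dots,z_4)\in P(\Fq)^4$ let
\[
\Lambda(z)=\sum_{\substack{c\in P(\Fq)\\ c\ne z_1,\dots,z_4}}\ \sum_{a\in\Fq^\times}\psi_q\Big(a\sum_{j=1}^4u_c(z_j)\Big).
\]
For a partition $\varpi$ of $\{1,2,3,4\}$, let $\delta_\varpi(z)$ be $1$ if $j\mapsto z_j$ is constant on each block of $\varpi$, and $0$ otherwise.

\begin{lemma}\label{lem:Lambda}
We have $\Lambda=\sum_\varpi\lambda_\varpi\delta_\varpi$, where $\lambda_\varpi$ depends only on the sizes of the blocks:
\[
\lambda_{1111}=3,\quad\lambda_{211}=-q-1,\quad\lambda_{31}=2q+1,\quad\lambda_{22}=q^2,\quad\lambda_4=-2q^2-3q-1 .
\]
\end{lemma}

\begin{proof}
The sum over $a$ is $q-1$ if $\sum_ju_c(z_j)=0$, and $-1$ otherwise. This condition is unchanged when $u_c$ is composed with an affine map. Hence $\Lambda$ is invariant under $\PGL_2(\Fq)$, and we may assume that all the $z_j$ are finite.

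Suppose that they are distinct, and put $f(c)=\prod_j(c-z_j)$. For finite $c$ the condition is $f'(c)=e_1c^2+e_3=0$, where the $e_i$ are the elementary symmetric functions of $z$. For $c=\infty$ it is $e_1=0$. Since $f$ is separable, there is exactly one solution in $P(\Fq)$, and it is none of the $z_j$. Thus $\Lambda=q-(q-3)=3$.

In the other cases equal terms cancel in pairs. For the patterns of coincidence $211$, $31$, $22$ and $4$ we obtain $\Lambda=-(q-2)$, $-(q-1)$, $(q-1)^2$ and $q(q-1)$. Solving successively for the $\lambda_\varpi$ gives the stated values.
\end{proof}

\begin{proposition}\label{prop:char2}
The dimension of $\End_\Pi(V_K\otimes V_K)$ is at most $3$. It is at most $2$ if $K\not\cong DK$.
\end{proposition}

\begin{proof}
Write $t=t_K$, and let $\|\cdot\|$ be the $\ell^2$-norm for counting measure. We first record three estimates.

(a) Let $M_it=q^{-1/2}\sum_{x_i}t$, a function of the other variables. The operator $M_i$ has norm at most $2$, and $\|M_it\|=o(1)$. Indeed, neither $K$ nor $DK$ is constant along the $i$-th factor. By (P2) and duality, the direct image of $K$ under the projection that forgets $x_i$ is perverse. It has weights $\le0$, so its trace function has bounded norm.

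(b) Let $\mu_i(v)=\sum_{x:\,x_i=v}|t(x)|^2$. Since $x_i$ is nonconstant on $\supp K$, the bounds of \S\ref{sec:traces} give $\mu_i(v)\ll q^{-1}$. Hence $\sum_v\mu_i(v)^2=o(1)$.

(c) For $\varnothing\ne I\subsetneq[n]$, regard $t$ as a matrix $A_I$ with rows indexed by $P^I(\Fq)$. The fourth power of its Schatten $4$-norm is the inner product of the trace functions of $K\boxtimes K$ and $\sigma_I^*(K\boxtimes K)$. By Lemma~\ref{lem:swap} and \eqref{eq:orth}, $\|A_I\|_4^4=o(1)$.

Extend the definition of $S_K(a,c)$ to $c\in P^n(\Fq)$ by means of $u_\infty$. By positivity, the average in \eqref{eq:M4} is at most
\begin{equation}\label{eq:fourth}
q^{-2n}\sum_{a,c}|S_K(a,c)|^4=\sum_{x^1,\dots,x^4}t(x^1)t(x^2)\overline{t(x^3)t(x^4)}\prod_{i=1}^nq^{-2}\Lambda(x^1_i,\dots,x^4_i).
\end{equation}
Expand by Lemma~\ref{lem:Lambda}, and consider the term indexed by $(\varpi_1,\dots,\varpi_n)$. We use the following inequality: if each summation variable occurs in at least two of the functions $f_j$, then $|\sum\prod_jf_j|\le\prod_j\|f_j\|$. It follows from the Cauchy--Schwarz inequality, applied to one variable at a time.

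If $\varpi$ has $e$ blocks of size one, then $q^{-2}\lambda_\varpi\ll q^{-e/2}$. So, up to a bounded factor, each such block of $\varpi_i$ has the effect of applying $M_i$ to one of the four functions. All the remaining variables occur at least twice. By (a), the term is $o(1)$ if some $\varpi_i$ has a block of size one.

Assume that there is no such block. If some $\varpi_i$ consists of a single block, fix the common value $v$ of the $x^j_i$ and apply the inequality to the other variables. The term is then $O(\sum_v\mu_i(v)^2)$, which is $o(1)$ by (b).

In the remaining terms every $\varpi_i$ is a pairing, and the coefficient is $1$. Suppose that a pairing $\{j,j'\},\{l,l'\}$ occurs exactly on a nonempty proper subset $I\subset[n]$. Summation over the variables indexed by $I$ contracts the functions $j,j'$ to one function, and the functions $l,l'$ to another. Each of these is a product of two matrices with the singular values of $A_I$, so its norm is at most $\|A_I\|_4^2$. Every variable outside $I$ occurs in both. The term is thus at most $\|A_I\|_4^4$, which is $o(1)$ by (c).

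There remain the three terms in which all the $\varpi_i$ are the same pairing. So \eqref{eq:fourth} equals
\[
2\Big(\sum_x|t(x)|^2\Big)^2+\Big|\sum_xt(x)^2\Big|^2+o(1),
\]
and \eqref{eq:orth} completes the proof.
\end{proof}

\section{The geometric monodromy group}\label{sec:monodromy}

A pure lisse sheaf on a normal variety over a finite field is geometrically semisimple, and the identity component of its geometric monodromy group is semisimple \cite[1.3.9 and 3.4.1]{Deligne}. In particular $\Ggeom(\bigoplus_j\W_{K_j})^0$ is contained in $\prod_j\SL_{N_j}$.

\subsection{The identity component}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (i) is Proposition~\ref{prop:boundary}. Part (ii) follows from (i), Theorem~\ref{thm:tensor}(ii) and Lemma~\ref{lem:group}(ii).

Let $p=2$. If $K\not\cong DK$, we use Proposition~\ref{prop:char2} and Lemma~\ref{lem:group}(ii) in the same way. If $K\cong DK$, then $V_K$ is self-dual by (P3), because $\psi=\psi^{-1}$. Proposition~\ref{prop:char2} and Lemma~\ref{lem:group}(iii) then apply.
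\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\overline X$ be the closure of $X$ in $P^n$, and let $\mathrm{IC}_X$ be its intersection complex, which is pure of weight $d$. Its support is not a product, so $K_X=\mathrm{IC}_X(d/2)$ is prime. Put $\W_X=\W_{K_X}(-d/2)$.

Stratify $X$ by smooth affine varieties $X_\alpha$ of pure dimension $d_\alpha$, with $X_0$ dense. The inclusions $j_\alpha\colon X_\alpha\to P^n$ are affine, so $j_{\alpha!}\Qlb[d_\alpha]$ is perverse, of weights $\le d_\alpha$. The kernel of the surjection $j_{0!}\Qlb[d]\to\mathrm{IC}_X$ has weights $\le d-1$ \cite[\S5.3]{BBD}. So the indicator function of $X(\Fq)$ is $(-1)^dt_{\mathrm{IC}_X}$ plus a signed sum of trace functions of finitely many perverse sheaves $E$ of weights $\le d-1$. For each of these, $\Phi_{[n]}E[-2n]$ is, on a dense open set, a lisse sheaf of weights $\le d-1$. This gives the formula for $\Sigma_X$.

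For odd $p$ the group is given by Theorem~\ref{thmB}(ii). Let $p=2$. The stalk of $\W_X$ is the intersection cohomology in degree $d$ of $\overline X\smallsetminus\bigcup_i\{x_i=c_i\}$, with coefficients in a local system of rank one whose square is trivial. By (P3) it is the same with and without compact support. The intersection pairing on it is nondegenerate, invariant under monodromy, and $(-1)^d$-symmetric. This decides between the two groups of Theorem~\ref{thmB}(iii).
\end{proof}

\subsection{Independence and one-parameter families}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(i) Put $V_j=V_{K_j}$. We have
\[
\dim\Hom_\Pi(\End V_j,\End V_l)=\dim\End_\Pi(V_j\otimes V_l).
\]
By Theorem~\ref{thm:tensor} this number is $2$ for $j=l$ and $1$ for $j\ne l$. So the modules $\mathfrak{sl}(V_j)$ are irreducible and pairwise nonisomorphic. Let $H$ be the Zariski closure of the image of $\Pi_1$. It is normal in the monodromy group, and it contains the image of $\gamma_1$. By Proposition~\ref{prop:boundary} and Lemma~\ref{lem:group}(i), $H$ contains $\prod_j\SL(V_j)$.

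(ii) Write $T^n=\Gm\times\mathcal B$, where $a_1$ is the coordinate on $\Gm$. Let $\mathcal U$ be a dense open set on which all the $\W_{K_j}$ are lisse, and let $f\colon\mathcal U\to\mathcal B$ be the projection. Let $\mathcal E$ be the direct sum of the sheaves of traceless endomorphisms of the $\W_{K_j}$.

The stalk of $R^2f_!(\mathcal E\otimes\mathcal E^\vee)$ at a geometric point $b$ is the space of coinvariants of $\mathcal E\otimes\mathcal E^\vee$ on the fibre $\mathcal U_b$. The group $H$ is the monodromy group of the geometric generic fibre, so the generic stalk has dimension $r$. By constructibility the same holds for $b$ in a dense open set. For a closed point $b$ of this set, $\mathcal E|_{\mathcal U_b}$ is semisimple by purity, and its endomorphism algebra has dimension $r$. So the modules $\mathfrak{sl}(V_j)$ remain irreducible and pairwise nonisomorphic on $\mathcal U_b$.

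Shrink $\mathcal B$ further, so that the divisor $a_1=0$ in $\A^1\times\mathcal B$ does not meet the closure of the complement of $\mathcal U$. The sheaves $\W_{K_j}$ are tame along this divisor by Theorem~\ref{thmB}(i). By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1}, their local monodromy at $a_1=0$ on each fibre is conjugate to the generic one. Hence Lemma~\ref{lem:group}(i) applies to the monodromy group of $\mathcal U_b$.
\end{proof}

\subsection{Equidistribution}

\begin{proof}[Proof of Theorem~\ref{thmD}]
We use the following results of \cite[\S\S6--7]{QST}. Artin--Schreier sheaves of rational functions of bounded degree have bounded complexity, independently of $p$. Bounded complexity is preserved by the six operations along morphisms of bounded degree, by intermediate extension and by passage to constituents. A complex of bounded complexity has bounded Betti numbers, and it is lisse outside a hypersurface of bounded degree.

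It follows that the $\W_{K_j}$ are lisse on an open set $\mathcal U$ with $|\mathcal U(\Fq)|=q^{2n}+O(q^{2n-1})$. Let $\rho$ be a nontrivial irreducible representation of $\prod_j\PGL_{N_j}$. The associated sheaf $\W_\rho$ on $\mathcal U$ is a direct summand of a tensor power of $\bigotimes_j(\W_{K_j}\otimes\W_{K_j}^\vee)$. So it is pure of weight $0$, and its Betti numbers are bounded independently of $q$. By Theorem~\ref{thmC}(i) it has no geometric coinvariants, so $H^{4n}_c(\mathcal U\otimes k,\W_\rho)=0$. The trace formula and \cite[3.3.1]{Deligne} give
\[
\frac1{|\mathcal U(\Fq)|}\sum_{(a,c)\in\mathcal U(\Fq)}\Tr\rho\big(\Theta_{K_1}(a,c),\dots,\Theta_{K_r}(a,c)\big)\ll_\rho q^{-1/2}.
\]
By the Peter--Weyl theorem the classes become equidistributed. The last assertion follows because $|S_{K_j}|=|\Tr\Theta_{K_j}|$ on $\mathcal U(\Fq)$, and $|\Tr g|$ is a continuous class function on $\mathrm{PU}(N_j)$.
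\end{proof}

\begin{remark}\label{rem:varieties}
Let $X_1,\dots,X_r$ be distinct varieties as in Theorem~\ref{thmA}, over a fixed finite field of odd characteristic or over $\mathbb Q$. In the second case their reductions modulo all large primes are again distinct, geometrically irreducible and not products, and the stratifications used above can be chosen over $\mathbb Q$. The sheaves $K_{X_j}$ and the auxiliary sheaves $E$ then have bounded complexity. So the second assertion of Theorem~\ref{thmD} holds for the sums $q^{-\dim X_j/2}\,\Sigma_{X_j}$, along any sequence of $q$ on which the ranks are constant. These ranks are bounded.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{enumerate}[(a)]
\item \emph{Hyperplanes.} Let $X=\{x_1+\cdots+x_n=0\}$ and $\lambda\in\Fp^\times$. Suppose that $\sum_ic_i\ne0$, and put $h=\lambda a/\sum_ic_i$. The substitution $x_i=c_i+a_iu_i$ gives
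\[
\Sigma_X(a,c)=\sum_{h_1u_1+\cdots+h_nu_n=-\lambda}\psi_q(u_1^{-1}+\cdots+u_n^{-1}),
\]
which is the sum studied in \cite{Ebadi}. The map $(a,c)\mapsto h$ is smooth with connected fibres. So Theorem~\ref{thmA} recovers the identity component found there, for which $N=2^n-\binom n{\lfloor n/2\rfloor}$.

\item \emph{Several linear constraints.} Let $M$ be a matrix with $n\ge2$ columns and linearly independent rows. Its kernel is a product exactly when the matroid of its columns is disconnected. So Theorem~\ref{thmA} applies to the sums
\[
\sum_{Mu=b}\psi_q\Big(\frac{a_1}{u_1}+\cdots+\frac{a_n}{u_n}\Big),
\]
with parameters $a$ and $b=-Mc$, for every connected matroid and every realization of it over a finite field.

\item \emph{Curves.} Let $X$ be a curve of geometric genus $g$ on which every coordinate is nonconstant and separable. For general $c$ the phase has $\sum_i\deg x_i$ poles, all simple. The Grothendieck--Ogg--Shafarevich formula gives $N=2g-2+2\sum_i\deg x_i$.

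\item \emph{Mixed character sums.} Let $\chi$ be a nontrivial multiplicative character, let $g$ be a geometrically irreducible polynomial that involves all $n$ variables, and let $f$ be any polynomial. The intermediate extension of $\mathcal L_\chi(g)\otimes\Lpsi(f)$ is ramified along $g=0$. An external product with full support is lisse on a product of two dense open sets, and such a set contains the generic point of this hypersurface. So the sheaf is prime, and Theorems~\ref{thmB}--\ref{thmD} apply to
\[
\sum_x\chi(g(x))\,\psi_q\Big(f(x)+\sum_i\frac{a_i}{x_i-c_i}\Big),
\]
up to terms of lower weight. No nondegeneracy condition on $f$ or $g$ is needed, and their degrees may be divisible by $p$.

\item \emph{Products.} If $K=K'\boxtimes K''$, then $\W_K=\W_{K'}\boxtimes\W_{K''}$. A constant factor makes $\W_K$ zero, and a factor supported at a point contributes a sheaf of rank one and order $p$. So, for odd $p$ and any $K$ without a constant factor, $\Ggeom(\W_K)^0$ is the tensor product of the special linear groups attached to the prime factors of $K$.
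\end{enumerate}

\end{document}
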